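# Sharp distributional approximation for change-point models at every degree of mis-specification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stump fitted by least squares has a change-point estimator that converges at rate $n$ when the regression function jumps, and at rate $n^{1/3}$ when it is a fixed smooth curve. Song, Banerjee and Kosorok connected these cases through three weak limit theorems for curves of growing steepness $\alpha$. We replace the three limits by one finite-sample approximation. For every $\alpha\in[1,n]$, the estimator is within $Cn^{-1/3}\alpha^{-2/3}$ in total variation of the minimizer of an explicit compound Poisson process, and this order cannot be improved for any $\alpha$. The regression function need not be smooth, monotone or of a fixed shape. The errors may be heteroscedastic, but must have smooth densities and more than four moments. We also approximate the joint law of the change-point and the two levels. Under a finite variance alone, we correct the limit theorem previously stated for slowly steepening curves and find a second phase transition, at $\alpha\asymp n^{1/4}$.

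*Keywords:* change-point, model mis-specification, total variation, cube-root asymptotics.

## 1. Introduction

The stump $\beta_l1(x\le\theta)+\beta_u1(x>\theta)$ is the simplest model of abrupt change and the building block of regression trees. When it is correctly specified, the least squares estimator of $\theta$ converges at rate $n$ to the minimizer of a compound Poisson process (Kosorok, 2008; Seijo and Sen, 2011). When it is fitted to a fixed smooth curve, the rate is $n^{1/3}$ and the limit is a multiple of Chernoff's distribution (Bühlmann and Yu, 2002; Banerjee and McKeague, 2007).

Song, Banerjee and Kosorok (2016), hereafter SBK, studied regression functions $f(\alpha_n(x-\theta^0))$, where $f$ is a fixed smooth monotone function and $\alpha_n\to\infty$. They obtained the rate $n^{1/3}(\alpha_n\wedge n)^{2/3}$. Their main results, Theorems 3.3–3.5, give separate weak limits for $\alpha_n\ll n$, $\alpha_n=n$ and $\alpha_n\gg n$. They also showed that a family of compound Poisson processes passes qualitatively from one extreme to the other. This leaves open how accurately any one law describes the estimator at a given sample size and a given curve.

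Other work addresses neighbouring questions. Yu (2019) derives weak limits for a wide range of mis-specified threshold regressions. Hidalgo, Lee and Seo (2019) and Takatsu and Kuchibhotla (2025) construct confidence sets that do not require knowledge of the convergence rate. The closest error bounds known to us lie at the two ends of the range. Fotopoulos, Jandhyala and Khapalova (2010) give a total variation bound for a correctly specified Gaussian change-point with known parameters. Han and Kato (2022) prove a Kolmogorov bound of order $n^{-1/3}$, up to logarithms, for the Chernoff approximation in isotonic regression. We know of no distributional error bound for the mis-specified stump with estimated levels.

Put $r=n^{1/3}\alpha^{2/3}$. We prove the following.

1. A single approximation has total variation error at most $C/r$, uniformly over a nonparametric class containing fixed smooth curves, the SBK sequences and exact stumps. A joint approximation including the levels has error $C/\sqrt r$ (Theorem 3.2).
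2. The order $1/r$ is optimal for every $\alpha\in[1,n]$. No approximation determined by the regression function and the error laws near the change-point does better (Theorem 3.3).
3. In the regime $\alpha_n\ll n$, the scale constant and the normalization of the levels in SBK's Theorem 3.3 need correction. The levels become asymptotically independent of the change-point as soon as $\alpha_n\gg n^{1/4}$ (Theorem 4.1).

The proof rests on a change of variables. We turn the profiled criterion, which is a ratio, into a partial sum process, using the linearization familiar from fractional programming (Dinkelbach, 1967). The increments of this process are dependent, but their joint density can be computed exactly. The leading term of the resulting likelihood ratio nearly averages to zero, and a sum over dyadic windows avoids logarithmic losses. Changes of measure were used to study argmax laws by Cattaneo, Cox, Jansson and Nagasawa (2025), for a different purpose. The use of compound Poisson processes with location-dependent jumps to bridge the regimes is due to SBK.

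Section 2 gives the model and assumptions. Section 3 treats consistency, rates and distributional approximation. Section 4 derives the limit laws, and Section 5 discusses the scope of the results. Proofs not given in the text are in the Appendix.

## 2. Change-point models under mis-specification

### 2.1. The model set-up

We observe $n\ge2$ i.i.d. copies of $(X,Y)$, whose law may depend on $n$. The distribution function $F_X$ is continuous. The fit depends on the covariates only through their order, so we use $U=F_X(X)$, which is uniform, and write
$$Y=g(U)+\epsilon,\qquad E(\epsilon\mid U)=0,\qquad \mu=EY.$$

For a split at $t\in(0,1)$, the best levels $\beta(t)=(\beta_l(t),\beta_u(t))$ are the averages of $g$ over $(0,t)$ and $(t,1)$. With $w(t)=\sqrt{t(1-t)}$, the resulting risk is $M(t)=\operatorname{Var}Y-\rho(t)^2$, where
$$\rho(t)=w(t)\{\beta_u(t)-\beta_l(t)\}=\frac{t\mu-\int_0^tg}{w(t)}.$$
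Let $\tau$ minimize $M$ and put $\lambda=\rho(\tau)$. Changing the sign of $Y$ if necessary, we take $\lambda\ge0$.

Let $F_n$ be the empirical distribution function of the $U_i$, and define
$$H_n(t)=\frac1n\sum_iY_i1(U_i\le t),\qquad \hat\rho(t)=\frac{F_n(t)\bar Y-H_n(t)}{w(F_n(t))},$$
with $0/0=0$. The least squares split $\hat\tau$ is the smallest maximizer of $|\hat\rho|$ on $[0,1]$, and $\hat\beta$ is the pair of sample means on its two sides. On the original scale, $\hat\theta^n=F_X^{-1}(\hat\tau)$ and $\theta^n=F_X^{-1}(\tau)$. Total variation bounds for $\hat\tau$ therefore apply to $\hat\theta^n$.

### 2.2. Assumptions

Fix $K\ge1$, $\kappa\in(0,1]$ and $q\ge2$. Let $\alpha\in[1,n]$ and $r=n^{1/3}\alpha^{2/3}$, so that $n^{1/3}\le r\le n$.

**A.** $|g|\le K$ and $E(|\epsilon|^q\mid U)\le K$.

**B.** $M(t)-M(\tau)\ge\kappa\min\{\alpha(t-\tau)^2,\,|t-\tau|\}$ for all $t\in(0,1)$.

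**C.** $q>4$, and given $U=u$ the error has a density $e^{\ell_u}$ on $\mathbb R$, where $\ell_u$ is differentiable and $\ell_u'$ is $K$-Lipschitz.

Assumption B is a profiled form of the dichotomous growth identified in SBK's Lemma 3.1. It is only a lower bound, and it permits cusps, oscillations and different behaviour on the two sides of $\tau$. An exact stump satisfies it with $\alpha=n$. A fixed curve whose risk has a unique minimizer, with positive second derivative there, satisfies it with $\alpha=1$. Assumption C covers Gaussian and logistic errors, and Student errors with more than four degrees of freedom.

The letter $C$ denotes constants depending only on $(K,\kappa,q)$.

### 2.3. Behaviour of the population criterion

Letting $t$ approach the endpoint farther from $\tau$ in B gives $\lambda^2\ge\kappa/4$. Also $\lambda\le2Kw(\tau)\le K$. Hence $\tau\in[2\eta,1-2\eta]$, where $\eta=\kappa/(32K^2)$, and
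$$\lambda-|\rho(t)|\ge\frac{\kappa}{2K}\min\{\alpha(t-\tau)^2,|t-\tau|\}.\tag{2.1}$$
Write $I_\delta=[\tau-\delta,\tau+\delta]$. Since $\rho$ is $C$-Lipschitz on $I_\eta$, there is $\delta_0\in(0,\eta/2]$, depending only on $(K,\kappa)$, such that $\rho\ge\lambda/2$ on $I_{\delta_0}$. We decrease $\delta_0$ once more in Section A.3.

Our approximation uses the *moving threshold*
$$c(t)=\mu-\lambda w'(t).$$
Its value at $\tau$ is the midpoint $\{\beta_l(\tau)+\beta_u(\tau)\}/2$, and
$$D(t):=\int_\tau^t(g-c)=w(t)\{\lambda-\rho(t)\}\ge0.\tag{2.2}$$

By the *SBK model* we mean $Y=f(\alpha_n(X-\theta^0))+\epsilon$ under the following conditions.

- The function $f$ is nondecreasing, with finite limits $\beta_l^0<\beta_u^0$ at $\mp\infty$.
- It is continuously differentiable near a point $\xi^0$ with $f(\xi^0)=(\beta_l^0+\beta_u^0)/2$ and $f'(\xi^0)>0$.
- The variables $X$ and $\epsilon$ are independent with fixed laws, and $\operatorname{Var}\epsilon=\sigma^2\in(0,\infty)$.
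- Near $\theta^0$, $X$ has a continuous positive density $p_X$.

Put $p_0=p_X(\theta^0)$ and $\tau_0=F_X(\theta^0)$. The next lemma is essentially contained in SBK. We prove it under the present conditions.

**Lemma 2.1.** *In the SBK model there are $\kappa$ and $\alpha_0$ such that, whenever $\alpha_n\ge\alpha_0$, Assumption B holds with $\alpha=\alpha_n\wedge n$, and $g(\tau)=c(\tau)$. If $\alpha_n\to\infty$, then $\alpha_n(\theta^n-\theta^0)\to\xi^0$ and $\beta(\tau)\to(\beta_l^0,\beta_u^0)$.*

## 3. Results for the least squares estimator

Let $\Pi$ be a Poisson point process whose mean measure is $n$ times the law of $(U,Y)$. Define
$$\Lambda(t)=\sum_{(u,y)\in\Pi}\{y-c(u)\}\{1(u\le t)-1(u\le\tau)\},$$
and let $\tau^*$ be the smallest minimizer of $\Lambda$ on $I_\eta$. The process $\Lambda$ has independent increments and mean $nD$.

For the levels, put $\Xi_n=n^{-1/2}\sum_i\zeta_i$, where
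$$\zeta_i=\Big(\frac{\{Y_i-\beta_l(\tau)\}1(U_i\le\tau)}{\tau},\ \frac{\{Y_i-\beta_u(\tau)\}1(U_i>\tau)}{1-\tau}\Big).$$
The $\zeta_i$ are centred, with covariance matrix
$$\Sigma=\operatorname{diag}\Big(\frac{\operatorname{Var}(Y\mid U\le\tau)}{\tau},\ \frac{\operatorname{Var}(Y\mid U>\tau)}{1-\tau}\Big).$$

### 3.1. Consistency

**Lemma 3.1.** *Under A, for every $\varepsilon>0$,*
$$P\big(\sup\nolimits_t|\hat\rho(t)-\rho(t)|>\varepsilon\big)\le C_\varepsilon n^{-q/2}\log n.$$

With (2.1), this gives consistency without trimming the range of splits.

### 3.2. Rate of convergence

**Theorem 3.1.** *Under A and B, for $x\ge1$,*
$$P\Big(\sup_{|t-\tau|\ge x/r}|\hat\rho(t)|\ge\hat\rho(\tau)\Big)\le C(x^{-q/2}+n^{-q/2}\log n),\tag{3.1}$$
$$P\Big(\inf_{t\in I_\eta,\ |t-\tau|\ge x/r}\Lambda(t)\le0\Big)\le Cx^{-q/2}.\tag{3.2}$$
*The remainder $\mathcal R_n=\sqrt n\{\hat\beta-\beta(\hat\tau)\}-\Xi_n$ is $O_P(r^{-1/2})$, uniformly over such models. If $q>4$, then $E(1\wedge|\mathcal R_n|)\le Cr^{-1/2}$.*

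### 3.3. Distributional approximation

The following is our main result.

**Theorem 3.2.** *Under A–C, the following hold for all $n\ge2$ and all $\alpha\in[1,n]$.*

*(i)*
$$\sup_{B\ \mathrm{Borel}}|P(\hat\tau\in B)-P(\tau^*\in B)|\le\frac{C}{n^{1/3}\alpha^{2/3}}.$$

*(ii) Let $\Xi\sim N(0,\Sigma)$. For every measurable $\varphi$ with $|\varphi|\le1$ and every 1-Lipschitz $\chi:\mathbb R^2\to[-1,1]$,*
$$\Big|E\big[\varphi(\hat\tau)\,\chi\big(\sqrt n\{\hat\beta-\beta(\hat\tau)\}\big)\big]-E\varphi(\tau^*)\,E\chi(\Xi)\Big|\le\frac{C}{n^{1/6}\alpha^{1/3}}.$$

**Remark.** The error in (i) is $O(n^{-1/3})$ for a fixed smooth curve. It is $O(n^{-1})$ for an exact stump and in SBK's intermediate and fast regimes.

We first compare the two problems on one window. Let $1/n\le\delta\le\delta_0$. Write $\hat\tau_\delta$ for the smallest maximizer of $\hat\rho$ on $I_\delta$, and $\tau_\delta^*$ for the smallest minimizer of $\Lambda$ there. By the Dvoretzky–Kiefer–Wolfowitz inequality, the event
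$$\mathcal D=\{\sup\nolimits_t|F_n(t)-t|\le\delta_0\}$$
satisfies $P(\mathcal D^c)\le Cn^{-2}\le C\delta^2$. On $\mathcal D$, we have $F_n\in[\eta,1-\eta]$ throughout $I_\delta$.

Order the observations as $(U_{(i)},Y_{(i)})$ by increasing $U$. For $J\in\{I_\delta,I_{\delta/2}\}$, set
$$\hat\lambda_J=\max_J\hat\rho,\qquad v_i=n\{w(i/n)-w((i-1)/n)\},\qquad \hat Z_i=Y_{(i)}-\bar Y+\hat\lambda_Jv_i.$$
Summation gives the identity
$$\sum_{i\le nF_n(t)}\hat Z_i=n\,w(F_n(t))\{\hat\lambda_J-\hat\rho(t)\}.\tag{3.3}$$
Consider the marked point configurations
$$\hat{\mathcal Z}_J=\{(U_{(i)},\hat Z_i):U_{(i)}\in I_\delta\},\qquad \mathcal Z^*=\{(u,y-c(u)):(u,y)\in\Pi,\ u\in I_\delta\}.$$

**Proposition 3.1.** *Assume A–C. Let $\phi$ be a measurable function of configurations with $|\phi|\le1$, and put $\pi=P(\phi(\mathcal Z^*)\ne0)$. For either choice of $J$, and for $\chi$ as in Theorem 3.2,*
$$|E\phi(\hat{\mathcal Z}_J)-E\phi(\mathcal Z^*)|\le C(\delta\sqrt\pi+\delta^2),\tag{3.4}$$
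$$|E[\phi(\hat{\mathcal Z}_J)\chi(\Xi_n)]-E\phi(\mathcal Z^*)E\chi(\Xi_n)|\le C(\sqrt{\delta\pi}+\delta).\tag{3.5}$$

The factor $\sqrt\pi$ makes these errors summable over windows.

*Proof of Theorem 3.2.* Put $\bar\delta=r^{-q/(q+4)}$, so that $\bar\delta^2=o(1/r)$. We may assume $\bar\delta\le\delta_0$, since the theorem is trivial for bounded $r$.

For a configuration $\{(u_i,z_i)\}$, let $T_\delta$ and $T_{\delta/2}$ be the smallest minimizers of $t\mapsto\sum z_i1(u_i\le t)$ on $I_\delta$ and $I_{\delta/2}$. Define
$$\phi_1=\varphi(T_\delta)1(T_\delta\notin I_{\delta/2}),\qquad \phi_2=\varphi(T_{\delta/2})1(T_\delta\notin I_{\delta/2}).$$
Then $\varphi(\tau_\delta^*)-\varphi(\tau_{\delta/2}^*)=\phi_1(\mathcal Z^*)-\phi_2(\mathcal Z^*)$.

On $\mathcal D$, the process (3.3) has the sign of $\hat\lambda_J-\hat\rho$ throughout $I_\delta$. Thus $T_\delta(\hat{\mathcal Z}_{I_\delta})=\hat\tau_\delta$ and $T_{\delta/2}(\hat{\mathcal Z}_{I_{\delta/2}})=\hat\tau_{\delta/2}$. Moreover, $T_\delta(\hat{\mathcal Z}_{I_{\delta/2}})\notin I_{\delta/2}$ holds exactly when $\hat\rho\ge\hat\lambda_{I_{\delta/2}}$ somewhere in the left part of $I_\delta\setminus I_{\delta/2}$, or $\hat\rho>\hat\lambda_{I_{\delta/2}}$ somewhere in the right part. This is the event $\hat\tau_\delta\notin I_{\delta/2}$. Therefore, on $\mathcal D$,
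$$\varphi(\hat\tau_\delta)-\varphi(\hat\tau_{\delta/2})=\phi_1(\hat{\mathcal Z}_{I_\delta})-\phi_2(\hat{\mathcal Z}_{I_{\delta/2}}).\tag{3.6}$$

Let $\Delta(\delta)=E\varphi(\hat\tau_\delta)-E\varphi(\tau^*_\delta)$ and $\Delta=E\varphi(\hat\tau)-E\varphi(\tau^*)$. For $\delta\ge2/r$, (3.2) gives $\pi\le C(r\delta)^{-q/2}$ for both $\phi_1$ and $\phi_2$. By (3.4),
$$|\Delta(\delta)-\Delta(\delta/2)|\le C\{\delta(r\delta)^{-q/4}+\delta^2\}.$$

Fix $x\in[1,r\bar\delta]$ and consider the windows $\delta=2^kx/r\le\bar\delta$, $k\ge0$. For the largest one, Lemma 3.1 and (3.1)–(3.2) show that $\hat\tau=\hat\tau_\delta$ and $\tau^*=\tau^*_\delta$, except with probability
$$C\{(r\bar\delta)^{-q/2}+n^{-q/2}\log n\}\le C\bar\delta^2.$$
Since $q>4$, summing over the windows yields
$$|\Delta-\Delta(x/r)|\le C\big(x^{1-q/4}r^{-1}+\bar\delta^2\big).\tag{3.7}$$
Take $x=1$. By (3.4) with $\delta=1/r$, $J=I_\delta$ and $\phi=\varphi(T_\delta)$, we have $|\Delta(1/r)|\le C/r$. This proves (i).

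For (ii), Theorem 3.1 lets us replace $\sqrt n\{\hat\beta-\beta(\hat\tau)\}$ by $\Xi_n$ at cost $Cr^{-1/2}$. Multiply (3.6) by $\chi(\Xi_n)$ and repeat the argument using (3.5). This gives
$$|E[\varphi(\hat\tau)\chi(\Xi_n)]-E\varphi(\tau^*)E\chi(\Xi_n)|\le C\sum_{k\ge0}(2^k/r)^{1/2}2^{-kq/4}+C\bar\delta\le Cr^{-1/2}.$$

Finally, a normalized sum of $n$ centred i.i.d. vectors with identity covariance is within $O(n^{-1/2})$ of the standard normal law in Wasserstein distance. The constant depends only on the dimension and a bound on the fourth moment (Bonis, 2020, Theorem 1). The error densities are bounded by $\sqrt K$, as shown in Step 2 of Section A.3, so $\Sigma^{-1}$ is bounded. Hence $|E\chi(\Xi_n)-E\chi(\Xi)|\le Cn^{-1/2}$. $\square$

### 3.4. Optimality

**Theorem 3.3.** *There are constants $K,\kappa,c_0>0$ and $n_0$ with the following property. For every $n\ge n_0$ and every $\alpha\in[1,n]$, there are two laws $P_0,P_1$ satisfying A–C with $q=5$ such that*
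$$\sup_B|P_0(\hat\tau\in B)-P_1(\hat\tau\in B)|\ge\frac{c_0}{n^{1/3}\alpha^{2/3}}.$$
*The two laws have the same $g$, the same $\tau=1/2$, and the same conditional law of $Y$ given $U=u$ for all $u>1/4$.*

**Remark.** The law of $\tau^*$ is the same under $P_0$ and $P_1$. The error in Theorem 3.2(i) is therefore at least $c_0/(2r)$ under one of them. The same holds for any approximation determined by $g$ and the error laws on $I_\eta$.

## 4. Connections among the limit distributions

We return to the SBK model, beginning with the slow regime. Assumption C is not needed here. Let $W$ be two-sided standard Brownian motion and $\mathbb C=\arg\min_h\{W(h)+h^2\}$. Put
$$\Theta=\Big(\frac{4\sigma^2}{p_0f'(\xi^0)^2}\Big)^{1/3}\mathbb C,\qquad \mathbf c=\frac{p_0(\beta_u^0-\beta_l^0)}2\Big(\frac1{\tau_0},\frac1{1-\tau_0}\Big).$$
Let $\Xi_0\sim N\big(0,\sigma^2\operatorname{diag}(1/\tau_0,1/(1-\tau_0))\big)$ be independent of $\Theta$, and write $\beta^n=\beta(\tau)$.

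**Theorem 4.1.** *In the SBK model, let $\alpha_n\to\infty$ and $\alpha_n=o(n)$. Then $n^{1/3}\alpha_n^{2/3}(\hat\theta^n-\theta^n)\to_d\Theta$, jointly with:*

*(a) $n^{1/3}\alpha_n^{2/3}(\hat\beta-\beta^n)\to_d\mathbf c\,\Theta$, if $\alpha_n^4/n\to0$;*

*(b) $\sqrt n(\hat\beta-\beta^n)\to_d\Xi_0+\gamma^{-1/6}\mathbf c\,\Theta$, if $\alpha_n^4/n\to\gamma\in(0,\infty)$;*

*(c) $\sqrt n(\hat\beta-\beta^n)\to_d\Xi_0$, if $\alpha_n^4/n\to\infty$.*

**Remark.** This differs in two ways from Theorem 3.3 of SBK, as stated in the arXiv version.

First, that theorem gives a nondegenerate limit for $n^{1/3}\alpha_n^{1/6}(\hat\beta-\beta^n)$. By Theorem 4.1, this quantity is $O_P\{\alpha_n^{-1/2}+(\alpha_n/n)^{1/6}\}=o_P(1)$. The perfect correlation asserted there holds only in case (a).

Second, its drift constant keeps the correction for estimated levels found by Banerjee and McKeague (2007). In our notation, that correction is the slope of the moving threshold:
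$$D''(\tau)=g'(\tau)-\frac{\beta_u(\tau)-\beta_l(\tau)}{4\tau(1-\tau)}.$$
Both terms matter for a fixed curve. In the SBK model $g'(\tau)\asymp\alpha_n$, so the second term disappears from the limit. The correct constant is the one SBK obtain for known levels in their Theorem 4.1(a).

In the other two regimes, convergence to the compound Poisson minimizer holds in total variation.

**Theorem 4.2.** *In the SBK model, assume A and C, and let $\alpha_n/n\to\gamma\in(0,\infty]$. Let $\{h_j\}$ be a unit-rate Poisson process on $\mathbb R$, with independent marks $\epsilon_j$ distributed as $\epsilon$. Then $n(\hat\tau-\tau)$ converges in total variation to the smallest minimizer of*
$$h\mapsto\sum_j\{\epsilon_j+f(\xi^0+\gamma h_j/p_0)-f(\xi^0)\}\{1(h_j\le h)-1(h_j\le0)\},$$
*where $f(-\infty)=\beta_l^0$ and $f(\infty)=\beta_u^0$.*

## 5. Discussion

**The size of the error.** Estimating the levels moves the threshold by about $n^{-1/2}$. On a window with $n/r$ observations, this changes the log likelihood by about $r^{-1/2}$. The displacement comes mostly from outside the window and has conditional mean close to zero, so its effect on the law of $\hat\tau$ is of second order. Theorem 3.3 shows that this second-order effect is present.

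**Inference.** The law of $\tau^*$ involves the unknown $g$, so Theorem 3.2 is not itself a confidence procedure. It does call for care in subsampling. A subsample of size $b$ has the same regression function as the full sample. Its rate in the SBK model is therefore $b^{1/3}(\alpha_n\wedge b)^{2/3}$, and it may belong to a different regime.

**Limitations.** Theorem 3.2 asks less of the regression function than SBK do, but more of the error distribution. We do not know how far Assumption C can be weakened. We also do not claim that the joint rate in Theorem 3.2(ii) is optimal.

## Appendix

### A.1. Two inequalities

**Lemma A.1.** *Let $p\ge2$, and let $J$ be an interval of length at most $2\delta$, where $n\delta\ge1$. Suppose $E(|m(U,Y)|^p\mid U)\le K'$ for $U\in J$. Then, with the supremum over subintervals,*
$$\Big\|\sup_{J'\subset J}\Big|\sum_im(U_i,Y_i)1(U_i\in J')-nE[m(U,Y)1(U\in J')]\Big|\Big\|_p\le C_{p,K'}\sqrt{n\delta}.$$
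*The same bound holds with the sample replaced by $\Pi$.*

*Proof.* Symmetrize, condition on the sample and order it by $U$. The inequalities of Doob and Khintchine bound the left side by $C_p\|\sum_im(U_i,Y_i)^21(U_i\in J)\|_{p/2}^{1/2}$. By Rosenthal's inequality, the $p$th power of this is at most $C_{p,K'}\{(n\delta)^{p/2}+n\delta\}$. For $\Pi$, the centred sum is a martingale in the right endpoint. Doob's inequality and Rosenthal's inequality for Poisson integrals give the same bound. $\square$

Put $V_n(t)=(F_n(t),H_n(t),\bar Y)$, $V=EV_n$ and $e_n=V_n-V$. The criterion $\hat\rho(t)$ and the two sample means at $t$ have the form $\Psi(V_n(t))$. In each case $\Psi$ is smooth on $(0,1)\times\mathbb R^2$ and linear in its last two arguments. Let $R(t)=\Psi(V_n(t))-\Psi(V(t))$. This linearity gives
$$|R(t)|\le C|e_n(t)|\qquad\text{on }\mathcal D,\text{ for }t\in I_\eta.\tag{A.1}$$

The event $\mathcal E=\{\sup|e_n|\le\eta/2\}$ has $P(\mathcal E^c)\le Cn^{-q/2}$. Since $V$ is Lipschitz, on $\mathcal E$ we have, for $t\in I_\eta$,
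$$R(t)-R(\tau)=\Psi(V(t)+e_n(t))-\Psi(V(t)+e_n(\tau))+O(|t-\tau||e_n(\tau)|).\tag{A.2}$$
Lemma A.1 then gives, for $\delta\ge1/n$,
$$\Big\|1_{\mathcal E}\sup_{t\in I_\delta\cap I_\eta}|R(t)-R(\tau)|\Big\|_q\le C\sqrt{\delta/n}.\tag{A.3}$$

### A.2. Population behaviour, consistency and rates

*Proof of Lemma 2.1.* As $\alpha_n\to\infty$, $g$ converges in $L^2$ to a stump with jump at $\tau_0$. Each $\rho(t)$ is the inner product of $g$ with a unit vector, so $\rho$ converges uniformly. The limit is nonnegative and continuous on $[0,1]$, with a unique maximum at $\tau_0$. Thus $\tau\to\tau_0$ and $\beta(\tau)\to(\beta_l^0,\beta_u^0)$. Also, $M-M(\tau)$ is eventually bounded away from zero outside any fixed neighbourhood of $\tau_0$.

Let $\bar\beta=(\beta_l+\beta_u)/2$. The function $M$ is locally absolutely continuous, with
$$M'=2(\beta_u-\beta_l)(g-\bar\beta).$$
Hence $g(\tau-)\le\bar\beta(\tau)\le g(\tau+)$. Since $\bar\beta(\tau)\to f(\xi^0)$ and $f'(\xi^0)>0$, it follows that $\alpha_n(\theta^n-\theta^0)\to\xi^0$. Eventually $g$ is continuous at $\tau$, and then $g(\tau)=\bar\beta(\tau)=c(\tau)$.

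On a fixed neighbourhood of $\tau$, monotonicity now gives
$$\operatorname{sgn}(t-\tau)\{g(t)-g(\tau)\}\ge\kappa_1\min(\alpha_n|t-\tau|,1)$$
for some $\kappa_1>0$. There $\bar\beta$ is uniformly Lipschitz and $\beta_u-\beta_l$ is bounded away from zero. For large $\alpha_n$ and a small enough fixed neighbourhood, we therefore have $\operatorname{sgn}(t-\tau)M'(t)\ge\kappa_2\min(\alpha_n|t-\tau|,1)$ with $\kappa_2>0$. Integration gives B. $\square$

*Proof of Lemma 3.1.* The criterion $\hat\rho$ is linear in the responses. At $k=nF_n(t)$, the errors contribute at most
$$\frac{|\sum_{i\le k}\epsilon_{(i)}|}{\sqrt{nk}}+\frac{|\sum_{i>k}\epsilon_{(i)}|}{\sqrt{n(n-k)}}.$$
Condition on the design, and apply the Doob and Rosenthal inequalities on dyadic blocks. The maximum over $k$ has $q$th moment at most $Cn^{-q/2}\log n$.

The contribution of $g$ is $\{uy-(1-u)x\}/w(u)$, evaluated at
$$u=F_n(t),\qquad x=n^{-1}\sum g(U_i)1(U_i\le t),\qquad y=n^{-1}\sum g(U_i)1(U_i>t).$$
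On the compact set $\{0\le u\le1,\ |x|\le Ku,\ |y|\le K(1-u)\}$, this function is bounded by $2Kw(u)$, and so is uniformly continuous. Its value at the expectation of $(u,x,y)$ is $\rho(t)$. Lemma A.1 and Markov's inequality finish the proof. $\square$

*Proof of Theorem 3.1.* By Lemma 3.1 and (2.1), except with probability $Cn^{-q/2}\log n$, the event $\mathcal E$ holds, $\hat\rho>0$ on $I_{\delta_0}$, and $|\hat\rho|<\hat\rho(\tau)$ off $I_{\delta_0}$.

Consider a shell $y/r\le|t-\tau|\le2y/r$ in $I_{\delta_0}$, with $y\ge1$. Since $\alpha/r^2=(nr)^{-1/2}\le1/r$, (2.1) gives $\lambda-\rho(t)\ge C^{-1}y(nr)^{-1/2}$ there. By (A.3), the probability that $\mathcal E$ holds and $\hat\rho(t)\ge\hat\rho(\tau)$ somewhere on the shell is at most $Cy^{-q/2}$. Summing over $y=2^kx$ proves (3.1). The same argument on $I_\eta$, using (2.2) and the Poisson part of Lemma A.1, proves (3.2).

Now let $\Psi$ represent the two sample means, so that $\hat\beta-\beta(\hat\tau)=R(\hat\tau)$. On $\mathcal E$, Taylor's formula gives $|\sqrt nR(\tau)-\Xi_n|\le C\sqrt n|e_n(\tau)|^2$, whose mean is $O(n^{-1/2})$. By (3.1) and (A.3), $\sqrt n\{R(\hat\tau)-R(\tau)\}=O_P(r^{-1/2})$.

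If $q>4$, then (3.1) gives $P(|\hat\tau-\tau|>2^{k-1}/r)\le C4^{-k}$. Applying Cauchy–Schwarz on each shell,
$$E\big[\sqrt n|R(\hat\tau)-R(\tau)|;\ \mathcal E,\ \hat\tau\in I_\eta\big]\le C\sum_{k\ge0}(2^k/r)^{1/2}2^{-k}\le Cr^{-1/2}.$$
The excluded event has probability at most $Cr^{-2}$. $\square$

### A.3. Proof of Proposition 3.1

Write $I_\delta=[t_1,t_2]$, $u_j=F_n(t_j)$ and $N=n(u_2-u_1)$. Sums without a stated range run over the window, $nu_1<i\le nu_2$. The quantities $H_-=H_n(t_1)$ and $H_+=\bar Y-H_n(t_2)$ involve only observations outside the window. Put
$$Z_i^0=Y_{(i)}-c(U_{(i)}),\qquad \mathcal Z^0=\{(U_{(i)},Z_i^0):U_{(i)}\in I_\delta\},\qquad \pi_0=P(\phi(\mathcal Z^0)\ne0).$$
We write $\xi=\mathcal O_p(x)$ if $\|\xi1_{\mathcal D}\|_p\le Cx$. We write $\xi=\mathcal O_*(x)$ if this holds for every finite $p$, with a constant depending also on $p$. We repeatedly use Hölder's inequality, the condition $q>4$, and the bounds $1/n\le\sqrt{\delta/n}\le\delta$.

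**Step 1: an exact change of variables.** Condition on a design in $\mathcal D$ and on the responses outside the window. For $z\in\mathbb R^N$, define
$$A(z)=-\min_{t\in J}\sum_iz_i1(U_{(i)}\le t),\qquad B(z)=A(z)+\sum_iz_i.$$
Let $(a(z),b(z))$ solve
$$\begin{pmatrix}-u_1&w(u_1)\\1-u_2&w(u_2)\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}=\begin{pmatrix}A(z)/n-H_-\\B(z)/n+H_+\end{pmatrix}.\tag{A.4}$$
The determinant is $-u_1w(u_2)-(1-u_2)w(u_1)$, which is bounded away from zero.

We claim that the map from the window responses $y$ to $\hat Z$ is a bijection of $\mathbb R^N$, with inverse
$$y_i=z_i+a(z)-b(z)v_i.\tag{A.5}$$
The process (3.3) has minimum zero on $J$. Its values at $t_1$ and $t_2$ are therefore $A(\hat Z)$ and $B(\hat Z)$. These two statements say that $(\bar Y,\hat\lambda_J)$ solves (A.4) at $z=\hat Z$. So (A.5) recovers $y$.

Conversely, take any $z$ and define the window responses by (A.5). For the resulting data, put $Q(t)=n\{H_n(t)-aF_n(t)+bw(F_n(t))\}$. Its jumps in the window are the $z_i$. The first equation in (A.4) gives $Q(t_1)=A(z)$, and hence $Q(t_2)=B(z)$ and $\min_JQ=0$. The second equation then gives $a=\bar Y$, after which $\min_JQ=0$ gives $b=\hat\lambda_J$. Thus $\hat Z=z$, which proves the claim.

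The map (A.5) is piecewise affine. On each piece, the partial derivatives of $a$ and $b$ are $O(1/n)$, and $|v_i|\le C$. Its derivative is thus a rank-two perturbation of the identity, with determinant $\mathrm{Jac}=1+O(N/n)$. The implied constant depends only on $\eta$. Since $N/n\le4\delta_0$, we can choose $\delta_0$ so that $|\mathrm{Jac}-1|\le1/2$. Then $|\log\mathrm{Jac}|\le CN/n$.

Write $\ell_i=\ell_{U_{(i)}}$, and put
$$x_i(z)=z_i+c(U_{(i)})-g(U_{(i)}),\qquad h_i(z)=a(z)-b(z)v_i-c(U_{(i)}).$$
The conditional density of $\hat Z$, divided by that of $Z^0$, is
$$L(z)=\mathrm{Jac}(z)\exp\sum_i\{\ell_i(x_i+h_i)-\ell_i(x_i)\}.$$
At $z=Z^0$ we have $x_i=\epsilon_{(i)}$. At $z=\hat Z$ we have $x_i+h_i=\epsilon_{(i)}$. With $s_i=\ell_i'(\epsilon_{(i)})$, Assumption C therefore gives, at both points,
$$\Big|\log L-\sum_ih_is_i\Big|\le C\Big(\frac Nn+\sum_ih_i^2\Big).\tag{A.6}$$

**Step 2: expansion of the likelihood ratio.** Assumption C implies
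$$\ell_u(x+y)\ge\ell_u(x)+y\ell_u'(x)-Ky^2/2.$$
Exponentiating and integrating over $y$ shows that $e^{\ell_u}\le\sqrt K$. Integrating over $x$ instead gives $E(e^{ys_i}\mid\text{design})\le e^{Ky^2/2}$. The $s_i$ are conditionally independent, and $N=\mathcal O_*(n\delta)$. Hence, for weights $\gamma_i$ depending only on the design,
$$\max_i|\gamma_i|=\mathcal O_*(x)\quad\Longrightarrow\quad\sum_i\gamma_is_i=\mathcal O_*(x\sqrt{n\delta}).\tag{A.7}$$

We have $v_i=w'(i/n)+O(1/n)$ and $i/n=F_n(U_{(i)})$. Lemma A.1 gives $u_1-t_1=\mathcal O_*(n^{-1/2})$ and
$$\max_i|v_i-w'(U_{(i)})-w''(U_{(i)})(u_1-t_1)|=\mathcal O_*(\sqrt{\delta/n}).$$
Also,
$$h_i=(a-\mu)-(b-\lambda)v_i-\lambda\{v_i-w'(U_{(i)})\}.$$
Define
$$S=(S_0,S_1,S_2)=\sum_i\big(1,w'(U_{(i)}),w''(U_{(i)})\big)s_i.$$
This is a function of $\mathcal Z^0$, and $\|S\|_p\le C_p\sqrt{n\delta}$ for every $p$.

Suppose that $(a-\mu,b-\lambda)=\mathcal O_q(n^{-1/2})$. Then $\sum_ih_i^2=\mathcal O_2(\delta)$, and (A.6)–(A.7) give
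$$\log L=(a-\mu)S_0-(b-\lambda)S_1-\lambda(u_1-t_1)S_2+\mathcal O_2(\delta).\tag{A.8}$$
The first three terms are $\mathcal O_4(\sqrt\delta)$. By Markov's inequality,
$$P(\mathcal D,\ |\log L|>1)\le C\delta^2.\tag{A.9}$$

We now verify the supposition at both points. At $z=\hat Z$, it follows from $(a,b)=(\bar Y,\hat\lambda_J)$, the bound $|\hat\lambda_J-\lambda|\le\sup_J|\hat\rho-\rho|$, (A.1) and Lemma A.1.

At $z=Z^0$, Lemma A.1 shows that $n^{-1}\sum_iZ_i^01(U_{(i)}\le t)$ is uniformly within $\mathcal O_q(\sqrt{\delta/n})$ of $D(t)-D(t_1)$ on $I_\delta$. Since $\min_JD=0$,
$$A(Z^0)/n=D(t_1)+\mathcal O_q(\sqrt{\delta/n}),\qquad B(Z^0)/n=D(t_2)+\mathcal O_q(\sqrt{\delta/n}).$$
By (2.2), $(\mu,\lambda)$ solves the population version of (A.4), in which $u_j$, $H_\pm$, $A/n$ and $B/n$ are replaced by $t_j$, $EH_\pm$, $D(t_1)$ and $D(t_2)$. Put
$$G=(u_1-t_1,\ H_--EH_-,\ H_+-EH_+),\qquad\text{so that }\|G\|_q\le Cn^{-1/2}.$$
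We have $u_2-t_2=u_1-t_1+\mathcal O_*(\sqrt{\delta/n})$. The inverse of the matrix in (A.4) is bounded on $\mathcal D$ and differs from its population value by $\mathcal O_*(n^{-1/2})$. Subtracting the two systems therefore shows that $(a-\mu,b-\lambda)$ is $\mathcal O_q(n^{-1/2})$. It also shows that this vector is a bounded nonrandom linear function of $G$, plus $\mathcal O_4(\sqrt{\delta/n})$.

Substitute this in (A.8). For a bounded nonrandom matrix $\Gamma$, we obtain on $\mathcal D$
$$\log L(Z^0)=L_1+L_2,\qquad L_1=G^T\Gamma S,\qquad \|L_1\|_4\le C\sqrt\delta,\qquad L_2=\mathcal O_2(\delta).$$

**Step 3: cancellation of the leading term.** Let $\Omega$ be a function of the observations outside the window, with $|\Omega|\le1$. Put $\mathcal G=\mathcal D\cap\{|\log L(Z^0)|\le1\}$. Step 1, with (A.9) at $\hat Z$, gives
$$E[\Omega\phi(\hat{\mathcal Z}_J)]=E[\Omega\phi(\mathcal Z^0)L(Z^0);\mathcal G]+O(\delta^2).$$
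On $\mathcal G$ we have $(\log L)^2\le2L_1^2+2|L_2|$, and hence $|L-1-L_1|\le2L_1^2+3|L_2|=\mathcal O_2(\delta)$. By (A.9) at $Z^0$ and Hölder's inequality, $E[1+|L_1|;\mathcal G^c]\le C\delta^2$. Cauchy–Schwarz now gives
$$\big|E[\Omega\phi(\hat{\mathcal Z}_J)]-E[\Omega\phi(\mathcal Z^0)(1+L_1)]\big|\le C(\delta\sqrt{\pi_0}+\delta^2).\tag{A.10}$$

Given $\mathcal Z^0$, the other $n-N$ observations are i.i.d. from the law conditioned on $U\notin I_\delta$. Therefore
$$E(G\mid\mathcal Z^0)=\frac{2\delta-N/n}{1-2\delta}\,(t_1,EH_-,EH_+).$$
The $L^4$ norm of this is at most $C\sqrt{\delta/n}$, so $\|E(L_1\mid\mathcal Z^0)\|_2\le C\delta$. Taking $\Omega=1$ in (A.10) yields
$$|E\phi(\hat{\mathcal Z}_J)-E\phi(\mathcal Z^0)|\le C(\delta\sqrt{\pi_0}+\delta^2).\tag{A.11}$$

**Step 4: Poisson approximation.** Given their sizes, $\mathcal Z^0$ and $\mathcal Z^*$ have the same law. The sizes are $\mathrm{Bin}(n,2\delta)$ and $\mathrm{Poi}(2n\delta)$. Zacharovas and Hwang (2010) prove that the chi-square divergence of $\mathrm{Bin}(n,p)$ from $\mathrm{Poi}(np)$ is at most $2(\sqrt e-1)^2p^2/(1-p)^3$. By Cauchy–Schwarz,
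$$|E\phi(\mathcal Z^0)-E\phi(\mathcal Z^*)|\le C\delta\sqrt\pi.\tag{A.12}$$
Applying this to $1(\phi\ne0)$ gives $\sqrt{\pi_0}\le\sqrt\pi+C\delta$. Now (A.11) and (A.12) prove (3.4).

**Step 5: the joint bound.** Let $\Xi^o$ be the centred version of $n^{-1/2}\sum_{i=1}^n\zeta_i1(U_i\notin I_\delta)$. Then $\|\Xi_n-\Xi^o\|_2\le C\sqrt\delta$. By (3.4), $P(\phi(\hat{\mathcal Z}_J)\ne0)^{1/2}\le\sqrt\pi+C\delta$. So it suffices to prove (3.5) with $\Xi^o$ in place of $\Xi_n$.

Use (A.10) with $\Omega=\chi(\Xi^o)$. The term containing $L_1$ is at most $C\sqrt{\delta\pi_0}$. The conditional mean $E(\Omega\mid\mathcal Z^0)$ is a function of $N$ alone. It is $Cn^{-1/2}$-Lipschitz in $N$, because increasing $N$ by one removes one outside summand. Its variance is thus at most $C\delta$, and
$$|E[\Omega\phi(\mathcal Z^0)]-E\Omega\,E\phi(\mathcal Z^0)|\le C\sqrt{\delta\pi_0}.$$
Together with (A.12), this proves (3.5). $\square$

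### A.4. The limit laws

*Proof of Theorem 4.1.* By Lemma 2.1, Theorem 3.1 applies with $q=2$. We have $\alpha_n/r\to0$ and $n/r\to\infty$. Fix $x>0$.

On $I_{x/r}$, uniformly, $g-c(\tau)\to0$ and $g'/\alpha_n\to f'(\xi^0)/p_0$, while $c'$ is bounded. Since $\alpha_n\sqrt{nr}=r^2$,
$$\sqrt{nr}\,D(\tau+h/r)\to\frac{f'(\xi^0)}{2p_0}h^2\qquad\text{uniformly for }|h|\le x.$$

Apply (A.2) to the function $\Psi$ representing $\hat\rho$. The first two coordinates of $\nabla\Psi(V(\tau))$ are $(c(\tau),-1)/w(\tau)$, and the third coordinate of $e_n(t)-e_n(\tau)$ is zero. By Lemma A.1, the centred contribution of $g-c(\tau)$ is negligible. Thus, uniformly for $|h|\le x$,
$$w(\tau)\sqrt{nr}\{\hat\rho(\tau)-\hat\rho(\tau+h/r)\}=W_n(h)+\frac{f'(\xi^0)}{2p_0}h^2+o_P(1),\tag{A.13}$$
where
$$W_n(h)=\sqrt{r/n}\,\sum_{i=1}^n\epsilon_i\{1(U_i\le\tau+h/r)-1(U_i\le\tau)\}.$$
Given the design, $W_n$ is a time-changed partial sum process of i.i.d. errors. The time change converges uniformly in probability to the identity. Donsker's theorem gives $W_n\to_d\sigma W$.

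Since $g$ converges in $L^2$ to the stump, we change $\Xi_n$ by only $o_P(1)$ if we replace its residuals by the $\epsilon_i$ and delete the observations in $I_{x/r}$. Given the design, the modified vector is independent of $W_n$ on $[-x,x]$, and its conditional law converges in probability to that of $\Xi_0$.

Tightness from (3.1) and the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) now give
$$\big(r(\hat\tau-\tau),\Xi_n\big)\to_d\big(\{2\sigma p_0/f'(\xi^0)\}^{2/3}\mathbb C,\ \Xi_0\big),$$
with independent components. The first limit equals $p_0\Theta$, so $r(\hat\theta^n-\theta^n)\to_d\Theta$.

Finally, $\beta_l'(t)=\{g(t)-\beta_l(t)\}/t$ and $\beta_u'(t)=\{\beta_u(t)-g(t)\}/(1-t)$. Hence $\beta'\to\mathbf c/p_0$ uniformly on $I_{x/r}$, and Theorem 3.1 gives
$$\hat\beta-\beta^n=\mathbf c(\hat\theta^n-\theta^n)+n^{-1/2}\Xi_n+o_P(r^{-1}+n^{-1/2}).$$
The three cases follow from $\sqrt n/r=(\alpha_n^4/n)^{-1/6}$. $\square$

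*Proof of Theorem 4.2.* By Theorem 3.2, it suffices to treat $n(\tau^*-\tau)$. Realize $\Pi$ on $I_\eta$, for every $n$, with locations $\tau+h_j/n$ and errors $\epsilon_j$. By Lemma 2.1,
$$(g-c)(\tau+h/n)\to f(\xi^0+\gamma h/p_0)-f(\xi^0)$$
for almost every $h$. On a bounded interval, the processes therefore have the same finitely many jump locations, and their jump sizes converge almost surely. The limit process takes distinct values on distinct steps, because the errors have a density. So the smallest minimizers on that interval eventually coincide.

The interval can be enlarged to the whole line. For $n(\tau^*-\tau)$ this follows from (3.2), since $r\asymp n$. The limit process tends to $+\infty$ in both directions by the strong law. The coupled minimizers thus agree with probability tending to one. $\square$

### A.5. Proof of Theorem 3.3

Take $g(u)=\max\{-1,\min(1,\alpha(u-1/2))\}$. Under $P_0$ the errors are $N(0,1)$. Under $P_1$, add an independent $N(0,1)$ variable to each error with $U\le1/4$. For large $\alpha$, Lemma 2.1 gives B, and symmetry gives $\tau=1/2$. Assumptions A and C hold with $q=5$ and a fixed $K$.

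First let $\alpha\to\infty$ with $\alpha/n\to0$. Define
$$\Theta_x(d)=\arg\min_{|h|\le x}\{W(h)+h^2/2-dh\},\qquad\psi_x(d)=E\cos\{\omega\Theta_x(d)\}.$$
Here $\omega>0$ is fixed so small that $\psi_\infty(0)>0$. Put $\varphi(t)=\cos\{\omega r(t-\tau)\}$.

**A fixed window.** Let $\delta=x/r$ with $x\ge1$ fixed, and use the notation of Section A.3 with $J=I_\delta$. Passing from $P_0$ to $P_1$ adds a variable $\xi$ to $H_-$. Given the design, $\xi$ is $N(0,F_n(1/4)/n)$ and is independent of the other errors.

Let $(a_1,b_1)$ solve (A.4) with right side $(-1,0)^T$, and put $\gamma_i=a_1-b_1v_i$. The $\gamma_i$ are bounded on $\mathcal D$. Since $u_1,u_2\to1/2$, we have $\max_i|\gamma_i-1|\to0$ in probability.

By (A.5), adding $\xi$ to $H_-$ has the same effect on $\hat Z$ as subtracting $\xi\gamma_i$ from each window response. That subtraction raises the variance of the window error vector $\epsilon$ in the direction $\gamma$ from $1$ to $1+\nu$, where $\nu=F_n(1/4)|\gamma|^2/n$. It leaves the orthogonal directions unchanged. The $N(0,1+\nu)$ density at $y$ equals the standard normal density times $1+\nu(y^2-1)/2$, up to an error $O(\nu^2)$ in $L^1$. Therefore
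$$(E_1-E_0)\varphi(\hat\tau_\delta)=E_0\Big[\varphi(\hat\tau_\delta)\frac{F_n(1/4)}{2n}\{(\gamma^T\epsilon)^2-|\gamma|^2\};\ \mathcal D\Big]+O(\delta^2).$$

By (A.13), under $P_0$,
$$\big(r(\hat\tau_\delta-\tau),\ \sqrt{r/n}\,\gamma^T\epsilon,\ r|\gamma|^2/n\big)\to_d\big(\Theta_x(0),\ W(x)-W(-x),\ 2x\big).$$
On $\mathcal D$, the last two variables have bounded moments of every order. Hence
$$r(E_1-E_0)\varphi(\hat\tau_{x/r})\to\tfrac18E\big[\cos\{\omega\Theta_x(0)\}\{(W(x)-W(-x))^2-2x\}\big]=\tfrac18\psi_x''(0).\tag{A.14}$$
The last equality follows by differentiating the Cameron–Martin formula twice.

**Removing the window.** For $|d|\le1$, the same formula on $[-2x,2x]$ and the Brownian maximal inequality give
$$|\psi_{2x}''(d)-\psi_x''(d)|\le Cx\,P(|\Theta_{2x}(d)|>x)^{1/2}\le Cxe^{-x^3/C}.$$
So $\psi_x''$ converges uniformly on $[-1,1]$ along $x=2^k$. Since $\psi_x\to\psi_\infty$ pointwise, the limit is $\psi_\infty''$. By stationarity of Brownian increments, $\Theta_\infty(d)$ has the law of $\Theta_\infty(0)+d$. Thus $\psi_\infty''(0)=-\omega^2\psi_\infty(0)\ne0$.

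Apply (3.7) under $P_0$ and under $P_1$. The Poisson terms are equal and cancel. Letting $n\to\infty$ and then $x=2^k\to\infty$ in (A.14), we obtain
$$r(E_1-E_0)\varphi(\hat\tau)\to-\omega^2\psi_\infty(0)/8\ne0.$$

This holds along every sequence with $\alpha\to\infty$ and $\alpha/n\to0$. Hence there are $\alpha_1\ge1$ and $\varepsilon_1\in(0,1)$ such that the asserted bound holds whenever $\alpha_1\le\alpha\le\varepsilon_1n$. For any other $\alpha\in[1,n]$, with $n\ge\alpha_1/\varepsilon_1$, use the nearest slope $\alpha'\in[\alpha_1,\varepsilon_1n]$. Since $\varepsilon_1\le\alpha'/\alpha\le\alpha_1$, this changes only $\kappa$ and $c_0$. $\square$

## References

Banerjee, M. and McKeague, I. W. (2007). Confidence sets for split points in decision trees. *Ann. Statist.* **35**, 543–574.

Bonis, T. (2020). Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. *Probab. Theory Related Fields* **178**, 827–860.

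Bühlmann, P. and Yu, B. (2002). Analyzing bagging. *Ann. Statist.* **30**, 927–961.

Cattaneo, M. D., Cox, G. F., Jansson, M. and Nagasawa, K. (2025). Continuity of the distribution function of the argmax of a Gaussian process. arXiv:2501.13265.

Dinkelbach, W. (1967). On nonlinear fractional programming. *Management Sci.* **13**, 492–498.

Fotopoulos, S. B., Jandhyala, V. K. and Khapalova, E. (2010). Exact asymptotic distribution of change-point MLE for change in the mean of Gaussian sequences. *Ann. Appl. Statist.* **4**, 1081–1104.

Han, Q. and Kato, K. (2022). Berry–Esseen bounds for Chernoff-type nonstandard asymptotics in isotonic regression. *Ann. Appl. Probab.* **32**, 1459–1498.

Hidalgo, J., Lee, J. and Seo, M. H. (2019). Robust inference for threshold regression models. *J. Econometrics* **210**, 291–309.

Kosorok, M. R. (2008). *Introduction to Empirical Processes and Semiparametric Inference*. Springer.

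Seijo, E. and Sen, B. (2011). Change-point in stochastic design regression and the bootstrap. *Ann. Statist.* **39**, 1580–1607.

Song, R., Banerjee, M. and Kosorok, M. R. (2016). Asymptotics for change-point models under varying degrees of mis-specification. *Ann. Statist.* **44**, 153–182. arXiv:1409.0727.

Takatsu, K. and Kuchibhotla, A. K. (2025). Honest inference for stochastic optimization. arXiv:2501.07772.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Yu, P. (2019). Asymptotics for threshold regression under misspecification. Working paper, University of Hong Kong.

Zacharovas, V. and Hwang, H.-K. (2010). A Charlier–Parseval approach to Poisson approximation and its applications. *Lith. Math. J.* **50**, 88–119.
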